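\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\RE}{Re}
\newcommand{\dd}{\,dV_g}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
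\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exponentially harmonic maps]
{Failure of the Liouville theorem\\
for exponentially harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bounded nonconstant exponentially harmonic map from
\(\R^2\) to a finite-dimensional Euclidean space. Thus neither the
Liouville theorem nor the gradient estimate for exponentially harmonic
functions extends to maps. We also locate the growth rate at which
these theorems break down. For energies \(\int F(|du|^2/2)\) of regular
growth, Cheng's Liouville theorem holds for all domains with
\(\Ric_g\geq0\) and all Cartan--Hadamard and Hilbert targets if and
only if \(\int_1^\infty s^{-2}\log F(s)\,ds<\infty\). Under this
condition we prove a local gradient estimate which needs only a lower
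Ricci bound.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, \((M^n,g)\) is a complete connected Riemannian manifold
with \(n\geq2\), and \(Y\) is a Cartan--Hadamard manifold or a Hilbert
space. Given an increasing function \(F\), consider the energy
\[
E_\Omega(u)=\int_\Omega F\left(\tfrac12|du|^2\right)\dd,
\qquad \Omega\Subset M,\quad u:M\to Y.
\]
Following Ara \cite{Ara}, a smooth map is called \(F\)-harmonic if it
solves the corresponding Euler--Lagrange system
\begin{equation}\label{eq:F}
\divg\!\left(F'\left(\tfrac12|du|^2\right)du\right)=0.
\end{equation}
The choice \(F(s)=s\) gives harmonic maps. The choice \(F(s)=e^s-1\)
gives the exponentially harmonic maps of Eells-Lemaire \cite{EL},
\begin{equation}\label{eq:eh}
\divg\!\left(e^{|du|^2/2}du\right)=0.
\end{equation}

For the Dirichlet energy, bounded maps behave like bounded functions.
The Liouville theorem of Yau \cite{Yau} and the gradient estimate of
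Cheng-Yau \cite{CY} were followed by a theorem of Cheng \cite{Cheng}
on harmonic maps into Cartan--Hadamard manifolds. Under a lower Ricci
bound, the differential of such a map is controlled by the size of
its image. If \(\Ric_g\geq0\), the map is constant as soon as it grows
sublinearly.

For the exponential energy, the scalar case is well understood.
The Liouville theorem for bounded solutions is due to Hong \cite{Hong}
when the sectional curvature is nonnegative, and to Wu-Ruan-Yang
\cite{WRY} when it is bounded below and \(\Ric_g\geq0\). Recently,
Jin-Zhang \cite{JZ} showed that \(\Ric_g\geq-Kg\) alone implies
\begin{equation}\label{eq:JZ}
\sup_{B_R(p)}|\nabla u|
\leq C_n\left(\frac1R+\sqrt K\right)\osc_{B_{4R}(p)}u
\end{equation}
for real-valued solutions of \eqref{eq:eh}. They also proved a
Liouville theorem under one-sided sublinear growth. As they note, the
bounded case is contained in work of Shen on Finsler manifolds.

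Maps share the good local theory of functions. We refer to Duc
\cite{Duc} and Marcellini \cite{Mar} for regularity, and to Omori
\cite{Omori} for an application to the Eells--Sampson theorem.
Liouville theorems for bounded maps were obtained by Leung
\cite{Leung} under rotational symmetry, for energies of up to
exponential growth, and by Bildhauer-Fuchs \cite{BF} in the plane, for
energies of linear growth. However, the proof of \eqref{eq:JZ}
truncates \(u\) by cones and so uses the order of \(\R\). This leaves
the question whether Cheng's theorem holds for exponentially harmonic
maps.

We show that it does not, even between Euclidean spaces.

\begin{theorem}\label{thm:counter}
There are an integer \(N\) and a smooth exponentially harmonic map
\(u:\R^2\to\R^N\) such that
\[
\sup_{\R^2}|u|<\infty,\qquad \sup_{\R^2}|du|=\infty.
\]
\end{theorem}

By convexity, this map minimizes the energy under all compactly
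supported variations. Equation \eqref{eq:eh} is invariant under
translations, under \(u\mapsto c\,u(\cdot/c)\), and under adding dummy
variables. Hence no gradient bound in terms of the oscillation is
possible, however small the oscillation is.

\begin{corollary}
For every \(n\geq2\) and \(\varepsilon>0\) there is an exponentially
harmonic map \(u:\R^n\to\R^N\) with \(\sup|u|\leq\varepsilon\) and
\(|du|(0)\geq1/\varepsilon\).
\end{corollary}

We next ask for which energies Cheng's theorem survives. Call
\(F\in C^\infty([0,\infty))\) \emph{admissible} if \(F(0)=0\),
\(F'>0\), and
\begin{equation}\label{eq:admissible}
q(s):=\frac{sF''(s)}{F'(s)}\ \text{ is nondecreasing},\qquad
\sup_{s\geq0}\frac{q(2s)}{1+q(s)}<\infty.
\end{equation}
Examples are \((1+s)^a-1\) with \(a\geq1\), and \(e^s-1\).
The decisive condition is
\begin{equation}\label{eq:log}
\int_1^\infty\frac{\log F(s)}{s^2}\,ds<\infty.
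\end{equation}

\begin{theorem}\label{thm:gradient}
Let \(F\) be admissible and satisfy \eqref{eq:log}. There is a
nondecreasing function \(\Psi:[0,\infty)\to[0,\infty)\), depending
only on \(n\) and \(F\), with \(\Psi(t)=O(t)\) as \(t\to0\), such that
the following holds. If \(\Ric_g\geq-Kg\) with \(K\geq0\), and
\(u:B_{4R}(p)\to Y\) is \(F\)-harmonic with image in a ball of radius
\(S>0\), then
\begin{equation}\label{eq:gradient}
\sup_{B_R(p)}|du|\leq\Psi\!\left[\left(\frac1R+\sqrt K\right)S\right].
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:liouville}
For admissible \(F\), the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{eq:log} holds.
\item[(b)] For all \(M\) with \(\Ric_g\geq0\) and all \(Y\), every
\(F\)-harmonic map \(u:M\to Y\) with
\(\sup_{B_R(p)}d_Y(u,u(p))=o(R)\) as \(R\to\infty\) is constant.
\item[(c)] Every bounded \(F\)-harmonic map \(\R^2\to\ell^2\) is
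constant.
\end{enumerate}
\end{theorem}

\begin{remark}
For \(b\geq0\), the choice \(q(s)=s/\log^b(s+e^{b+1})\) gives an
admissible \(F\) with \(\log F(s)\sim s/\log^bs\), and \eqref{eq:log}
holds exactly when \(b>1\). Thus the exponential energy misses the
Liouville theorem only by a logarithmic factor. We obtain a
finite-dimensional counterexample only for the exponential energy,
and we do not determine the least possible \(N\).
\end{remark}

The counterexample is a sum of spirals in the variable \(y\), of radii
comparable to \(1/j\) and rapidly increasing frequencies. They open
one after another as \(|x|\) grows. A conservation law bounds
\(|u_x|\), so the \(j\)-th spiral needs an interval of length at least
\(c/j\), and the solution is entire. The spirals are nearly orthogonal,
so the solution is bounded. This use of \(\sum1/j=\infty\) and
\(\sum1/j^2<\infty\) goes back to Nadirashvili's complete bounded
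minimal surface \cite{Nad}. In \(\ell^2\) the construction reduces to
ordinary differential equations. In \(\R^N\) the directions must be
reused. We do this by Nash twisting \cite{Nash}, and absorb the errors
by an iteration in the manner of K\"all\'en \cite{Kal}. The result is
an approximate solution with polynomially small error. Convexity alone
cannot correct it, because convexity gives estimates with the weight
\(e^{|du|^2/2}\). The main analytic step is to invert the linearized
system with only a polynomial loss.

Section~\ref{sec:gradient} proves Theorem~\ref{thm:gradient}.
Section~\ref{sec:ode} constructs solutions with separated variables.
The twisted curve is built in Section~\ref{sec:curve}, the approximate
solution in Section~\ref{sec:approx}, and the inverse of the
linearized operator in Section~\ref{sec:linear}.
Theorems~\ref{thm:counter} and~\ref{thm:liouville} are proved in
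Section~\ref{sec:liouville}.

\section{An energy estimate and the gradient estimate}\label{sec:gradient}

Let \(F\) be admissible and put \(H(s)=sF'(s)\). Then \(F\) is convex
and \(H'=(1+q)F'\). Since \(q\) is nondecreasing and
\(F(s)\leq2(F(s)-F(s/2))\), we have
\begin{equation}\label{eq:H}
\max\left\{1,\tfrac{1+q(s/2)}2\right\}F(s)\leq H(s)
\leq\min\bigl\{F(2s),(1+q(s))F(s)\bigr\}.
\end{equation}
Also \((\log F')'=q(s)/s\). By \eqref{eq:H} and Tonelli's theorem,
\eqref{eq:log} is equivalent to
\begin{equation}\label{eq:qint}
\int_1^\infty\frac{q(s)}{s^2}\,ds<\infty.
\end{equation}
We assume this in the present section. Then
\[
\Theta(s)=\int_s^\infty\frac{1+q(t)}{t^2}\,dt
\]
is a decreasing bijection of \((0,\infty)\). We write \(h=|du|^2/2\).

The next lemma replaces the comparison with cones in \cite{JZ}. Its
test function depends on both the solution and the distance, as in
proofs of the weak maximum principle \cite{PRS}.

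\begin{lemma}\label{lem:energy}
If \(u:B_{4\rho}(x)\to Y\) is \(F\)-harmonic and \(d_Y(u,o)\leq S\)
for some \(o\in Y\), then
\[
\int_{B_{2\rho}(x)}H(h)\dd\leq\Vol(B_{3\rho}(x))\,
H\!\left(\Theta^{-1}(2\rho^2/S^2)\right).
\]
\end{lemma}

\begin{proof}
Let \(\psi=d_Y(u,o)^2/2\). By \eqref{eq:F} and Hessian comparison in
\(Y\),
\begin{equation}\label{eq:psi}
\divg(F'(h)\nabla\psi)\geq2H(h).
\end{equation}
Choose a Lipschitz function \(\ell\) with \(|\nabla\ell|\leq1/\rho\),
equal to \(1/2\) on \(B_{2\rho}(x)\) and to \(-1/2\) outside
\(B_{3\rho}(x)\). Then \(\theta=\psi/S^2+\ell\) is at least \(1/2\) on
\(B_{2\rho}(x)\) and is nonpositive outside \(B_{3\rho}(x)\).
Put \(a=S^2/(4\rho^2)\). For \(t>0\) define
\[
s(t)=\Theta^{-1}(t/a),\qquad \chi(t)=1/H(s(t)),
\]
and let \(\chi(t)=0\) for \(t\leq0\). For \(t>0\), differentiation
gives \(a\chi'=s\chi=1/F'(s)\). Thus \(\chi\) is nondecreasing and
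Lipschitz. Testing \eqref{eq:psi} with \(\chi=\chi(\theta)\), we find
\begin{align*}
2\int H(h)\chi\dd
&\leq-\int F'(h)\chi'
\left(S^{-2}|\nabla\psi|^2+\ip{\nabla\psi}{\nabla\ell}\right)\dd\\
&\leq a\int F'(h)\chi'\dd=\int F'(h)\,s(\theta)\chi\dd,
\end{align*}
where all integrals are over \(\{\theta>0\}\). Since
\(F'(h)s\leq H(h)+H(s)\) and \(H(s)\chi=1\), it follows that
\(\int H(h)\chi\dd\leq\Vol(B_{3\rho}(x))\). Finally,
\(\chi\geq\chi(1/2)\) on \(B_{2\rho}(x)\).
\end{proof}

We combine this with the mean-value estimate of Jin-Zhang.

\begin{lemma}[{\cite[Lemma~3.1]{JZ}}]\label{lem:mean}
Assume \(\Ric_g\geq-Kg\) and \(K\rho^2\leq1\). On \(B=B_{2\rho}(x)\),
let \(A\) be a \(C^1\) field of symmetric endomorphisms with
\(I\leq A\leq\lambda I\) for a function \(\lambda\). If
\(0\leq W\in C^2(B)\) satisfies \(\divg(A\nabla W)\geq-2K\lambda W\),
then
\[
\sup_{B_\rho(x)}W\leq C_n\fint_B\lambda^{n+2}\dd\ \fint_BW\dd.
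\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Set \(W=F(h)\), \(A=I+(F''/F')(h)\,du^*du\) and \(\lambda=1+2q(h)\),
so that \(I\leq A\leq\lambda I\). Let \(\mathcal T\) be the tension
field of \(u\). The Bochner formula gives
\[
\Delta h\geq\ip{\nabla\mathcal T}{du}-2Kh.
\]
By \eqref{eq:F}, we have \(F'\mathcal T=-F''du(\nabla h)\) and
\(F'\ip{\nabla\mathcal T}{du}=\divg(F'du^*\mathcal T)\). Moreover,
\(\Delta W\geq F'\Delta h\). Using \eqref{eq:H}, we obtain
\[
\divg(A\nabla W)\geq-2KH(h)\geq-2K\lambda W.
\]
Since \(q(s/2)\log2\leq\log(F'(s)/F'(0))\), condition
\eqref{eq:admissible} yields \(\lambda^{n+2}\leq C_{n,F}(1+H(h))\).

Take \(x\in B_R(p)\), \(\rho=\min\{R/2,K^{-1/2}\}\) and
\(t=(R^{-1}+\sqrt K)S\). Then \(S/\rho\leq2t\). Lemmas~\ref{lem:energy}
and~\ref{lem:mean} and the Bishop--Gromov inequality give
\[
F(h(x))\leq C_{n,F}H(s_*)(1+H(s_*)),\qquad
s_*=\Theta^{-1}\bigl(1/(2t^2)\bigr).
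\]
This is \eqref{eq:gradient}. As \(s\to0\) we have \(\Theta(s)\sim1/s\).
Hence \(s_*\sim2t^2\) and \(\Psi(t)=O(t)\) as \(t\to0\).
\end{proof}

\section{Solutions with separated variables}\label{sec:ode}

Let \(F\) be any admissible function. Let
\(\Xi=\{\xi_1<\xi_2<\cdots\}\) be a set of positive numbers tending to
infinity, and let \(c_\xi>0\). The map
\begin{equation}\label{eq:ansatz}
u(x,y)=\bigl(c_\xi f_\xi(x)e^{i\xi y}\bigr)_{\xi\in\Xi},
\qquad f_\xi\ \text{real},
\end{equation}
has energy density \(h=(E+G)/2\), where
\[
E=\sum c_\xi^2f_\xi'^2,\qquad G=\sum c_\xi^2\xi^2f_\xi^2.
\]
It is \(F\)-harmonic if
\begin{equation}\label{eq:ode}
(wf_\xi')'=\xi^2wf_\xi,\qquad w=F'(h).
\end{equation}

\begin{lemma}\label{lem:ode}
Suppose that \(\sum c_\xi^2<\infty\), \(\sum c_\xi^2\xi^2=\infty\) and
\(h_0>0\). For some \(X\in(0,\infty]\), system \eqref{eq:ode} has an
even positive solution on \((-X,X)\) with \(h(0)=h_0\) and
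\(f_\xi(x)\uparrow1\) as \(x\uparrow X\). The map \eqref{eq:ansatz} is
smooth, and on \([0,X)\) we have
\begin{gather}
\bigl(1+EF''(h)/w\bigr)h'=G',\qquad wE=F(h)-F(h_0),\qquad
G/2\leq h\leq G,\label{eq:integral}\\
0\leq f_\xi'\leq\xi f_\xi,\qquad
f_\xi^{\,t^2}\leq f_{t\xi}\leq f_\xi^{\,t}
\quad\text{if }t\geq1\text{ and }\xi,t\xi\in\Xi.\label{eq:compare}
\end{gather}
\end{lemma}

\begin{proof}
First keep only \(\xi_1,\ldots,\xi_J\) and fix \(0<X<\infty\).
Minimize \(\int_0^XF(h)\,dx\) subject to \(f_\xi(X)=1\). The
Lagrangian is autonomous, smooth and uniformly convex. Hence the
minimizer exists, is unique, and is smooth \cite{CV}. It solves
\eqref{eq:ode} with \(f_\xi'(0)=0\), so each \(f_\xi\) is positive and
increasing.

From \eqref{eq:ode} we get \(E'=G'-2Ew'/w\). This gives the first
identity in \eqref{eq:integral}, and also \((F(h)-wE)'=0\), which is
the second. Thus \(E\leq F(h)/F'(h)\leq h\), and \(h\leq G\).
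Moreover, \(w'\geq0\). The function \(\rho_\xi=f_\xi'/f_\xi\) solves
\begin{equation}\label{eq:riccati}
\rho_\xi'+\rho_\xi^2+(w'/w)\rho_\xi=\xi^2,\qquad\rho_\xi(0)=0.
\end{equation}
Hence \(\rho_\xi\leq\xi\). It follows that \(t\rho_\xi\) is a
subsolution and \(t^2\rho_\xi\) a supersolution of the equation for
\(\rho_{t\xi}\). Integrating \(t\rho_\xi\leq\rho_{t\xi}\leq
t^2\rho_\xi\) over \([x,X]\) proves \eqref{eq:compare}.

By these bounds and uniqueness, \(h(0)\) is continuous in \(X\). It
tends to \(\frac12\sum_{j\leq J}c_{\xi_j}^2\xi_j^2\) as \(X\to0\).
Since \(w\) is bounded independently of \(X\), equation \eqref{eq:ode}
gives \(f_\xi'(x)\geq c\,xf_\xi(0)\), with \(c>0\) independent of
\(X\). Hence \(h(0)\to0\) as \(X\to\infty\). For large \(J\) we can
therefore choose \(X=X_J\) with \(h(0)=h_0\).

Extend these solutions by \(1\) beyond \(X_J\). By \eqref{eq:compare},
a subsequence converges locally uniformly as \(J\to\infty\). The limit
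satisfies \(G(0)\leq2h_0\), so \(f_{\xi_1}(0)<1\). Let \([0,X)\) be
the set where \(f_{\xi_1}<1\). On its compact subsets, \(f_\xi\)
decays exponentially in \(\xi\), uniformly in \(J\). Differentiating
\eqref{eq:ode} and \eqref{eq:integral}, we see that the convergence is
smooth there, and that all differentiated series converge uniformly.
The limit solves \eqref{eq:ode} with \(h(0)=h_0\), and it is positive
by \eqref{eq:compare}. If \(f_{\xi_1}\) did not tend to \(1\), then
\(X=\infty\) and \(w\) would be bounded. This would force
\(f_{\xi_1}'\geq cx\), which is impossible. By \eqref{eq:compare},
every \(f_\xi\) tends to \(1\). Even reflection completes the proof.
\end{proof}

\begin{remark}
Let \(F(s)=e^s-1\) and solve \eqref{eq:ode} with the single frequency
\(1\) and \(f(0)=1\), \(f'(0)=0\). Then \(E<1\) and \(f\to\infty\).
So \(f(x)e^{iy}\) is an entire solution with linear growth and
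unbounded gradient. Hence \eqref{eq:JZ} itself already fails for maps
into \(\R^2\).
\end{remark}

\section{A twisted curve}\label{sec:curve}

Write \(\TT=\R/2\pi\mathbb Z\) and \(D=-i\,d/dy\), and let
\(\ip{\cdot}{\cdot}\) be the Hermitian product. The oscillation of a
complex function is the diameter of its range. We shall use the rule
\begin{equation}\label{eq:leibniz}
D\ip{v}{z}=\ip{Dv}{z}-\ip{v}{Dz}.
\end{equation}
For a large integer \(k_1\), put
\(k_j=\lfloor k_1^{(3/2)^{j-1}}\rfloor\). Note that \(j\leq\log k_j\).

\begin{proposition}\label{prop:curve}
For every \(m\geq1\) there is \(d\) such that, for all large \(k_1\),
there are trigonometric polynomials \(\gamma_j:\TT\to\CC^d\),
\(j\geq1\), with the following properties.
\begin{enumerate}
\item[(i)] The frequencies of \(\gamma_j\) satisfy
\(|\xi-k_j|\leq k_j^{2/3}\), and \(1/(2j)\leq|\gamma_j|\leq2/j\).
\item[(ii)] Let \(\Gamma_j=\gamma_1+\cdots+\gamma_j\) and
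\(\Gamma_0=0\). If \(j\geq0\), \(j\leq l,l'\leq j+3\) and \(a+b\leq m\),
then
\[
\osc_\TT\ip{D^a\Gamma_l}{D^b\Gamma_{l'}}\leq k_{j+1}^{-m}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix \(J\geq3\) with \(P:=(3/2)^J\geq5(8m+9)\), and put \(A=10P(m+1)\).
Let \(\CC^d\) be the orthogonal sum of \(J\) copies of
\(\CC^{(m+1)(m+2)}\). We place \(\gamma_j\) in the copy indexed by
\(j\) modulo \(J\). Put \(\Sigma_j=\gamma_j+\gamma_{j-J}+\cdots\), with
\(\Sigma_j=0\) for \(j\leq0\), and write \(Q_s(v)=\RE\ip{D^sv}{v}\).
We construct \(\gamma_j\) by induction so that (i) holds and
\begin{align}
\osc Q_s(\Sigma_j)&\leq k_j^{-A}&&(s\leq m),\label{eq:ind1}\\
|\ip{D^a\gamma_j}{D^b\Sigma_{j-J}}|&\leq k_j^{-A}&&(a+b\leq m),
\label{eq:ind2}\\
|\pi(D)\Sigma_j|&\geq k_j^{-m-1}|\pi|&&(\deg\pi\leq m).\label{eq:ind3}
\end{align}
Here \(|\pi|\) is the Euclidean norm of the coefficients of the
complex polynomial \(\pi\).

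These properties imply (ii). Indeed, \eqref{eq:leibniz},
\eqref{eq:ind1}, Bernstein's inequality and induction on \(a+b\) give
\(\osc\ip{D^a\Sigma_t}{D^b\Sigma_t}\leq C_mk_t^{m-A}\) for
\(a+b\leq m\). In each copy, the components of \(\Gamma_l\) and
\(\Gamma_{l'}\) are equal or consecutive sums \(\Sigma_t\) with
\(t+J\geq j+1\). Such a sum is zero, or else
\(k_t^{2P}\geq k_{j+1}\). With \eqref{eq:ind2}, this bounds the
oscillation in (ii) by \(C_mk_{j+1}^{-4(m+1)}\).

For the inductive step write \(k=k_j\) and \(\Sigma=\Sigma_{j-J}\).
All constants below are independent of \(j\) and \(k_1\). The notation
\(v\in\cS(\Lambda)\) means that \(|D^av|\leq C_{a,m}\Lambda^a\) for all
\(a\geq0\).

\emph{Step 1: normal directions.}
We find \(1\leq\Lambda\leq k^{1/4}\) and periodic unit fields
\(v_0,\ldots,v_m\in\cS(\Lambda)\) such that
\begin{equation}\label{eq:orth}
\ip{D^av_l}{D^b\Sigma}=0,\qquad \ip{D^av_l}{D^bv_{l'}}=0
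\qquad(l\neq l',\ a+b\leq m).
\end{equation}
If \(j\leq J\), take \(\Lambda=1\) and constant orthonormal vectors.
Otherwise let \(\lambda=k_{j-J}\) and \(\Lambda=\lambda^{8m+9}\).
Since \(\lambda^P-1\leq k\leq\lambda^{2P}\), we have
\(\Lambda\leq k^{1/4}\). Let \(Z\) be the matrix with columns
\(\Sigma,\ldots,D^m\Sigma\). By Bernstein's inequality and
\eqref{eq:ind3},
\[
|D^aZ|\leq C_{a,m}\lambda^{m+1+a},\qquad
|(Z^*Z)^{-1}|\leq\lambda^{2m+2}.
\]
So the projection \(\Pi=Z(Z^*Z)^{-1}Z^*\) onto the span \(V\) of these
columns lies in \(\cS(\Lambda)\).

The equation \(z'=[\Pi',\Pi]z\) defines a unitary transport of
\(V^\perp\). Write its holonomy, in a transported orthonormal frame,
as \(e^{2\pi i\mathsf H}\) with \(\mathsf H\) Hermitian and
\(|\mathsf H|\leq1/2\). Multiplying that frame by \(e^{-iy\mathsf H}\)
gives a periodic orthonormal frame of \(V^\perp\) in \(\cS(\Lambda)\).
Take \(m+1\) of its vectors \(z_0,\ldots,z_m\) and set
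\[
v_0=(m+1)^{-1/2}\sum_{t=0}^me^{itB\Lambda y}z_t,
\]
where \(B\) is a large integer depending only on \(m\). For
\(0\leq b,t\leq m\),
\[
\ip{(D/B\Lambda)^bv_0}{z_t}=(m+1)^{-1/2}e^{itB\Lambda y}t^b+O(1/B).
\]
The Vandermonde matrix \((t^b)\) is invertible. Hence the vectors
\((D/B\Lambda)^bv_0\) are uniformly independent modulo \(V\), and the
projection onto \(V+\operatorname{span}\{D^bv_0:b\leq m\}\) again lies
in \(\cS(\Lambda)\). Repeat the procedure with this larger bundle to
get \(v_1\), and so on. Each repetition adds \(m+1\) to the rank, so
there is room to reach \(v_m\). We obtain \eqref{eq:orth} for \(a=0\)
and \(l'<l\). The remaining cases follow from \eqref{eq:leibniz}.

\emph{Step 2: amplitudes.}
Let \(\mu=\lfloor k^{1/2}\rfloor\), \(\varepsilon=\Lambda/\mu\) and
\(\delta=j^{-1}(m+1)^{-1/2}\). For real functions
\(\alpha=(\alpha_0,\ldots,\alpha_m)\), set
\[
\nu=\sum_{l=0}^m\alpha_lv_le^{il\mu y},\qquad
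\tilde\gamma=\delta e^{iky}\nu.
\]
By \eqref{eq:orth}, for \(s,t\leq m\),
\begin{align*}
Q_s(\Sigma+\tilde\gamma)&=Q_s(\Sigma)
+\delta^2\sum_{t\leq s}\binom stk^{s-t}Q_t(\nu),\\
\mu^{-t}Q_t(\nu)&=\sum_ll^t\alpha_l^2+\varepsilon R_t(\alpha).
\end{align*}
Here \(R_t\) is a quadratic form in the \((D/\Lambda)^b\alpha_l\),
\(b\leq m\), with coefficients in \(\cS(\Lambda)\). Define
\(r_0,\ldots,r_m\) by the triangular system
\[
\delta^2\sum_{t\leq s}\binom stk^{s-t}\mu^tr_t
=\fint_\TT Q_s(\Sigma)\,dy-Q_s(\Sigma).
\]
If \(j\leq J\), then \(r_t=0\). Otherwise \(r_t\) is a trigonometric
polynomial of degree at most \(2\lambda\), and \eqref{eq:ind1} gives
\(|r_t|\leq C_m\delta^{-2}k^m\lambda^{-A}\leq1/k\). In both cases
\(r_t\in\varepsilon\cS(\Lambda)\). Starting from
\(\alpha^{(0)}_l=1\), define positive functions \(\alpha^{(b+1)}_l\) by
the Vandermonde system
\[
\sum_ll^t\bigl((\alpha_l^{(b+1)})^2-1\bigr)
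=r_t-\varepsilon R_t(\alpha^{(b)}),\qquad 0\leq t\leq m.
\]
By induction,
\(\alpha^{(b+1)}-\alpha^{(b)}\in\varepsilon^{b+1}\cS(\Lambda)\) for
any fixed number of steps, provided that \(k_1\) is large. With
\(\alpha=\alpha^{(b)}\) we get
\(\mu^{-t}Q_t(\nu)=\sum_ll^t+r_t+O(\varepsilon^{b+1})\). Since
\(\varepsilon\leq2k^{-1/4}\), a number of steps depending only on
\(m\) gives \(\osc Q_s(\Sigma+\tilde\gamma)\leq k^{-A}/2\).

\emph{Step 3: conclusion.}
We have \(|\tilde\gamma|=(1+O(\varepsilon))/j\). For a polynomial
\(\pi\) of degree at most \(m\), put \(\tilde\pi(t)=\pi(k+\mu t)\).
Then \(|\pi|\leq C_mk^m|\tilde\pi|\), and \eqref{eq:orth} gives
\[
\ip{\pi(D)(\Sigma+\tilde\gamma)}{v_l}
=\delta e^{i(k+l\mu)y}
\bigl(\tilde\pi(l)+O(\varepsilon|\tilde\pi|)\bigr),
\qquad 0\leq l\leq m.
\]
Thus \(|\pi(D)(\Sigma+\tilde\gamma)|\geq2k^{-m-1}|\pi|\). Define
\(\gamma_j\) by deleting from \(\tilde\gamma\) all frequencies with
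\(|\xi-k|>k^{2/3}\). Since \(\nu\in\cS(\mu)\), the deleted part is
smaller in \(C^m\) than any fixed negative power of \(k\). Hence (i)
and \eqref{eq:ind1}--\eqref{eq:ind3} hold.
\end{proof}

\section{An approximate solution}\label{sec:approx}

In this section and the next, \(F(s)=e^s-1\). Let \(\hat\gamma(\xi)\)
be the Fourier coefficients of \(\sum\gamma_j\), let \(\Xi\) be their
support, and put \(c_\xi=|\hat\gamma(\xi)|\). Then \(\sum c_\xi^2<7\)
and \(\sum c_\xi^2\xi^2=\infty\). Apply Lemma~\ref{lem:ode} with
\(h_0=k_1^2\), and define
\[
U(x,y)=\sum_{\xi\in\Xi}f_\xi(x)\hat\gamma(\xi)e^{i\xi y}
\in\CC^d=\R^N,\qquad \cL=\Delta+h'\partial_x.
\]
Here \(h=h(x)\) is the function from that lemma. By \eqref{eq:ode} and
\eqref{eq:integral},
\begin{gather}
\cL U=0,\qquad \cL U_y=0,\qquad \cL U_x=-h''U_x,\label{eq:LU}\\
E=1-e^{h_0-h},\qquad E'=(1-E)h',\qquad G'=(1+E)h'.\label{eq:EG}
\end{gather}
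A dot denotes the real inner product, and a bar denotes the mean in
\(y\). Thus \(E=\overline{|U_x|^2}\) and \(G=\overline{|U_y|^2}\).

From now on, \(C\) denotes an absolute constant, in particular one
independent of \(m\) and \(N\). The number \(k_1\) is always chosen
last, and large. Since \(h\geq k_1^2\), factors depending on the other
parameters can be absorbed into \(h^C\).

\begin{lemma}\label{lem:h}
We have \(X=\infty\) and \(|x|\leq h\). The derivatives of \(h\) and
\(U\) of order at most five are bounded by \(h^C\), and
\(|h'|\leq h^3\). Moreover,
\begin{gather}
f_\xi\leq2^{-\xi/h^{4/5}}\quad\text{for }\xi\geq h^{4/5},
\label{eq:tail}\\
\overline{|\nabla U_x|^2}\leq h'',\qquad
h^2/2\leq\overline{|U_{yy}|^2}\leq h''+h'^2.\label{eq:convex}
\end{gather}
Where \(x>0\) and \(h-h_0\geq\log h_0\), we also have
\begin{equation}\label{eq:outer}
h/2\leq h'\leq2\sqrt{Gh''},\qquad
h'/16\leq h''\leq20h_0^{-1/3}h'^2.
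\end{equation}
\end{lemma}

\begin{proof}
Call the set of frequencies of \(\gamma_j\) the \(j\)-th block. Let
\(n_j(x)^2\) be the sum of \(c_\xi^2f_\xi^2\) over this block. Then
\(|n_j'|\leq\sqrt E\leq1\), and \(n_j\) increases to a limit
\(b_j\geq1/(2j)\). For large \(j\) we have \(n_j(0)<b_j/4\) by
\eqref{eq:compare}, so the interval
\(\{x>0:b_j/4\leq n_j\leq b_j/2\}\) has length at least \(1/(8j)\).
On this interval, \(f_\xi\leq1/2\) for some \(\xi\) in the block.
By \eqref{eq:compare}, \(f_\xi<1/4\) in all later blocks. The
intervals are therefore disjoint, and \(X=\infty\).

Given \(x\), let \(j\) be the least index with \(k_j^2>128j^2h\). Then
\(j\geq2\) and \(k_{j-1}\leq h^{0.51}\), so \(2k_j\leq h^{4/5}\). Since
\(G\leq2h\), some \(\xi\) in the \(j\)-th block has \(f_\xi\leq1/2\).
Now \eqref{eq:compare} gives \eqref{eq:tail}. In particular,
\(|h'|\leq|G'|\leq2\sum c_\xi^2\xi^3f_\xi^2\leq h^3\). The other
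derivative bounds follow by differentiating
\(f_\xi''=\xi^2f_\xi-h'f_\xi'\) and \(h'=G'/(1+E)\).

Next, \eqref{eq:EG} gives \(G''=(1+E)h''+(1-E)h'^2\). On the other
hand,
\begin{equation}\label{eq:G2}
G''=2\,\overline{|U_{xy}|^2}+2\sum c_\xi^2\xi^2f_\xi f_\xi''
=2\,\overline{|\nabla U_x|^2}+h'E'.
\end{equation}
Therefore \((1+E)h''=2\,\overline{|\nabla U_x|^2}\). Similarly,
\[
\overline{|U_{yy}|^2}=\overline{|U_{xx}+h'U_x|^2}
=\overline{|U_{xx}|^2}+h'^2.
\]
The Cauchy--Schwarz inequality gives
\((2h-1)^2\leq G^2\leq7\,\overline{|U_{yy}|^2}\). This proves
\eqref{eq:convex}. It follows that \(h'\geq1\) for \(x\geq1\), and so
\(|x|\leq h\).

Let \(x>0\). Differentiating \eqref{eq:riccati} gives
\((e^hf_\xi^2\rho_\xi')'=-e^hf_\xi^2h''\rho_\xi\leq0\). Hence
\(\rho_\xi'\leq(1-E)\xi^2\), that is,
\(f_\xi f_\xi''\leq f_\xi'^2+(1-E)\xi^2f_\xi^2\). By \eqref{eq:G2},
\[
(1+E)h''\leq4\,\overline{|U_{xy}|^2}+2(1-E)(h''+h'^2).
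\]
Splitting the sum at \(\xi=h^{5/6}\), and using \(E\leq1\) and
\eqref{eq:tail}, we get \(\overline{|U_{xy}|^2}\leq h^{5/3}+1\).
If \(h-h_0\geq\log h_0\), then \(1-E\leq1/h_0\), and therefore
\(h''\leq4h^{5/3}+2h'^2/h_0\). With \eqref{eq:convex}, this gives the
first and last inequalities in \eqref{eq:outer}. The second follows
from \(h'\leq G'=2\,\overline{U_y\cdot U_{xy}}\), and the third from
the first two.
\end{proof}

The next lemma says that \(U\) has almost the same local geometry as
the exact solution \eqref{eq:ansatz}.

\begin{lemma}\label{lem:gram}
For every \(L\) there is \(m\) such that, for large \(k_1\),
\begin{equation}\label{eq:gram}
\left|\partial^\alpha U\cdot\partial^\beta U
-\overline{\partial^\alpha U\cdot\partial^\beta U}\right|\leq h^{-L},
\qquad|\alpha|,|\beta|\leq3.
\end{equation}
\end{lemma}

\begin{proof}
Let \(p\) be a large integer and \(m=4p+2\). For \(z\geq0\) and
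\(R>0\), let \(f(x,z)\) solve \(\cL f=zf\) on \([-R,R]\) with boundary
values \(1\). Then \(0<f\leq1\) and
\(f(x,\xi^2)=f_\xi(x)/f_\xi(R)\). The functions
\(T_a=(-\partial_z)^af\) satisfy
\[
(\cL-z)T_a=-aT_{a-1},\qquad T_a(\pm R)=0\qquad(1\leq a\leq p).
\]
By \eqref{eq:convex}, \(\cL h^{-a}\leq-\frac a4h^{1-a}\) once
\(h_0\geq2(p+1)\). The maximum principle and induction give
\[
0\leq T_a\leq\min\{4^ah^{-a},\ a!\,z^{-a}\}.
\]
Integrate \((e^h\partial_xT_a)_x=e^h(zT_a-aT_{a-1})\) from \(0\),
using that \(e^h(h+z)^{1-a}\) increases with \(h\) and that
\(|x|\leq h\). Then use the equation for the higher derivatives.
Uniformly in \(R\), we obtain
\begin{equation}\label{eq:symbol}
|\partial_x^bT_a|\leq(h+z)^{C-a},\qquad a\leq p,\quad b\leq3.
\end{equation}

Fix \(x\), and let \(j\geq0\) be the least index with
\(k_{j+1}>h^{1/3}\). Then \(k_{j+3}\leq h^2\) and \(k_{j+4}>2h\).
By \eqref{eq:tail}, the blocks after the \((j+3)\)-rd contribute
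\(O(h^{-p})\) to \(\partial^\alpha U\). In the other blocks we may
replace \(f_\xi\) by \(f(\cdot,\xi^2)\) with the same error, by taking
\(R\) large.

Now replace \(\partial_x^bf(x,\cdot)\) by a Taylor polynomial of
degree \(p-1\). On the frequencies of \(\Gamma_j\), where
\(\xi^2\leq4h^{2/3}\), expand at \(z=0\). On the \(l\)-th block with
\(j<l\leq j+3\), where \(|\xi^2-k_l^2|\leq3k_l^{5/3}\), expand at
\(z=k_l^2\). By \eqref{eq:symbol}, the remainders are at most
\(h^{C-p/3}\) and \(h^Ck_l^{-p/3}\), respectively. Consequently,
\[
\partial^\alpha U(x,\cdot)=\sum_{l=j}^{j+3}\pi_{\alpha,l}(D)\Gamma_l
+O(h^{C-p/9}),
\]
where the polynomials \(\pi_{\alpha,l}\) have degree at most \(2p+1\)
and coefficients bounded by \(h^C\). By
Proposition~\ref{prop:curve}(ii), the left side of \eqref{eq:gram} is
at most \(h^{C-m/3}+h^{C-p/9}\). It remains to choose \(p\) large.
\end{proof}

\section{A linear estimate}\label{sec:linear}

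We work on the cylinder \(\cC=\R\times\TT\) and write \(\tau=h-h_0\).
For \(\phi:\cC\to\R^N\), define
\[
\eta=\nabla U:\nabla\phi=U_x\cdot\phi_x+U_y\cdot\phi_y
\]
and
\begin{equation}\label{eq:P}
\cP\phi=\cL\phi+\eta_xU_x+\eta_yU_y
=e^{-h}\divg\bigl(e^h(\nabla\phi+\eta\nabla U)\bigr).
\end{equation}
Let \(\cC_j=\{j\leq\tau\leq j+1\}\),
\(\cC_j^*=\{j-1\leq\tau\leq j+2\}\) and \(h_j=h_0+j\). The principal
coefficient \(I+\nabla U\otimes\nabla U\) of \(\cP\) is at least the
identity, and Lemma~\ref{lem:h} bounds all coefficients and their
derivatives. Caccioppoli's inequality for \(\phi\) and its derivatives
therefore gives
\begin{equation}\label{eq:elliptic}
\|\phi\|_{H^3(\cC_j)}\leq h_j^C
\left(\|\cP\phi\|_{H^1(\cC_j^*)}+\|\phi\|_{L^2(\cC_j^*)}\right).
\end{equation}

Let \(\omega(x)\) be a positive, even, locally Lipschitz weight with
\(|\omega'|\leq\frac32|h'|\omega\). It varies by a bounded factor on
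each \(\cC_j^*\). Put
\[
\|\phi\|_{s,a}^2=\sum_{b\leq s}\int_\cC h^{2a}|\nabla^b\phi|^2\,
\omega\,dx\,dy,\qquad\|\phi\|=\|\phi\|_{0,0}.
\]
Let \(\kappa\) be a large parameter, and take \(L=6\kappa\) in
Lemma~\ref{lem:gram}. The constants \(C\), and those implicit in
\(\lesssim\), do not depend on \(\kappa\).

\begin{lemma}\label{lem:outer}
There is an absolute constant \(C_0\) such that the following holds
if \(\kappa\) is larger than an absolute constant. Suppose that
\begin{equation}\label{eq:weight}
\kappa h''\leq h'\omega'/\omega\leq\tfrac32h'^2
\qquad\text{on }\Omega=\{\tau>\log h_0\}.
\end{equation}
Then \(\|\phi\|_{3,-C_0}\leq\|\cP\phi\|_{1,C_0}\) for all
\(\phi\in C_c^\infty(\Omega;\R^N)\).
\end{lemma}

\begin{proof}
By symmetry we may assume that \(\phi\) is supported in \(x>0\). Put
\[
\mu=\omega'/\omega,\qquad\Lambda=\sqrt{\mu h'},\qquad
\sigma=\sqrt{h''},\qquad\varepsilon=\kappa^{-1/2}.
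\]
By \eqref{eq:convex}, \eqref{eq:outer}, \eqref{eq:gram} and
\eqref{eq:weight},
\begin{equation}\label{eq:sizes}
\begin{gathered}
|U_x|\leq2,\quad|\nabla U_x|\leq2\sigma,\quad
|\nabla U_y|\leq2h',\quad\sigma\leq h'\leq2\sigma\sqrt G,\\
1\leq\sigma\leq\varepsilon\Lambda,\qquad
1\leq\mu\leq\sqrt{3/2}\,\Lambda,\qquad G^{-1/2}\leq\varepsilon.
\end{gathered}
\end{equation}
We write \(\equiv\) for equality up to a term bounded pointwise by
\[
h^C\bigl(|\cP\phi|+|\nabla\cP\phi|\bigr)
+h^{C-L}\sum_{b\leq3}|\nabla^b\phi|.
\]
Such terms are controlled by
\(\sR=\|\cP\phi\|_{1,C}+\|\phi\|_{3,C-L/2}\). By \eqref{eq:gram},
inner products of derivatives of \(U\) may be replaced by their means.
A mean vanishes if the total number of \(y\)-derivatives is odd.

Introduce new unknowns by
\[
\beta=\frac{\phi\cdot U_y}G,\qquad v=\phi-\beta U_y,\qquad
\zeta=\frac\eta{h'},\qquad\psi=v+\zeta U_x.
\]
The functions \(U_y\cdot v\) and \(U_y\cdot\psi\), with their first
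two derivatives, are bounded by
\(h^{C-L}\sum_{b\leq3}|\nabla^b\phi|\). We shall estimate
\begin{gather*}
\sA=\|\nabla\psi\|+\|\Lambda\psi\|,\qquad
\sB=\|\zeta_x\|+\|\sqrt G\,\zeta_y\|+\|\Lambda\zeta\|,\\
\sD=\|\beta_x\|+\|\sqrt G\,\beta_y\|.
\end{gather*}
Note that \(\|\nabla v\|+\|\Lambda v\|\lesssim\sA+\sB\). Substitute
\(\phi=\psi-\zeta U_x+\beta U_y\) in \eqref{eq:P} and use
\eqref{eq:LU}. The two terms \(h'\zeta_xU_x\) cancel, and we obtain
\begin{equation}\label{eq:psi-eq}
\begin{split}
\cL\psi={}&\cP\phi+(\Delta\zeta-2h''\zeta)U_x
+2\nabla\zeta\cdot\nabla U_x\\
&-(\cL\beta+h'\zeta_y)U_y-2\nabla\beta\cdot\nabla U_y.
\end{split}
\end{equation}

\emph{Step 1: the estimate for \(\beta\).}
The definition of \(\eta\) gives
\(G\beta_y\equiv h'\zeta-U_x\cdot v_x+U_{yy}\cdot v\). Hence
\(\|\sqrt G\,\beta_y\|\lesssim\sA+\sB+\sR\). Next, take the inner
product of \eqref{eq:psi-eq} with \(U_y\). Since \(\cL U_y=0\), we
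have \(U_y\cdot\cL\psi\equiv-2\nabla U_y:\nabla\psi\), and so
\[
\Delta\beta+\left(h'+\frac{G'}G\right)\beta_x
\equiv\left(\frac{G'}G-h'\right)\zeta_y+\frac2G\nabla U_y:\nabla\psi.
\]
The right side is \(O(h')(|\zeta_y|+|\nabla\psi|)\). Multiply by
\(\tilde\omega\beta_x\), where \(\tilde\omega=\omega/h'\). By
\eqref{eq:weight}, \(0\leq\tilde\omega'\leq\frac32\omega\). Therefore
\[
\int\tilde\omega\beta_x\Delta\beta
=\frac12\int\tilde\omega'(\beta_y^2-\beta_x^2)
\geq-\frac34\|\beta_x\|^2.
\]
Since \(G'\geq0\), the left side contributes at least
\(\frac14\|\beta_x\|^2\). We conclude that
\begin{equation}\label{eq:D}
\sD\lesssim\sA+\sB+\sR.
\end{equation}

\emph{Step 2: the estimate for \(\psi\).}
The quadratic form \(a^2-\sqrt{3/2}\,ab+b^2/2\) is positive definite.
Hence
\[
-\int\omega\,\psi\cdot\cL\psi
=\int\omega\left(|\nabla\psi|^2+\mu\,\psi\cdot\psi_x
+\tfrac12(\Lambda^2+\sigma^2)|\psi|^2\right)\gtrsim\sA^2.
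\]
We insert \eqref{eq:psi-eq} and integrate the term with
\(\Delta\zeta\) by parts once. The terms containing \(\zeta\) in the
first line then contribute at most a constant times
\[
\int\omega\Bigl(|\nabla\zeta|\bigl(|\nabla\psi|+(\mu+\sigma)|\psi|\bigr)
+\sigma^2|\zeta||\psi|\Bigr)\lesssim\sA\sB.
\]
The multiple of \(U_y\) contributes \(O(\sR^2)\). Finally,
\(|\nabla\beta\cdot\nabla U_y|\lesssim
\sigma(|\beta_x|+\sqrt G|\beta_y|)\), and
\(\sigma\leq\varepsilon\Lambda\). Therefore
\begin{equation}\label{eq:A}
\sA\lesssim\sB+\varepsilon\sD+\sR.
\end{equation}

\emph{Step 3: the estimate for \(\zeta\).}
We linearize the Bochner identity. Summing over \(a,b\in\{x,y\}\),
\begin{align*}
\nabla U:\nabla\cP\phi&=U_a\cdot\cL\phi_a+h''U_x\cdot\phi_x
+(U_a\cdot U_b)\eta_{ab}+(U_a\cdot U_{ab})\eta_b,\\
\cL\eta&=U_a\cdot\cL\phi_a-h''U_x\cdot\phi_x+2U_{ab}\cdot\phi_{ab}.
\end{align*}
Put \(Z_1=\nabla U_x:\nabla\phi\) and \(Z_2=\nabla U_y:\nabla\phi\).
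By \eqref{eq:LU},
\(U_{ab}\cdot\phi_{ab}-h''U_x\cdot\phi_x
=\partial_xZ_1+h'Z_1+\partial_yZ_2\). The terms containing
\(\beta\) itself disappear when we substitute \(\phi=v+\beta U_y\),
and we find
\begin{equation}\label{eq:eta-eq}
\begin{split}
&(1+E)\eta_{xx}+(1+G)\eta_{yy}+2h'\eta_x\\
&\qquad\equiv2\left(\partial_xW_1+h'W_1+\partial_yW_2
+\overline{|\nabla U_y|^2}\,\beta_y\right),
\end{split}
\end{equation}
where
\begin{align*}
W_1&=\nabla U_x:\nabla v+\tfrac12G'\beta_y,&
|W_1|&\lesssim\sigma\bigl(|\nabla v|+\sqrt G|\beta_y|\bigr),\\
W_2&=\nabla U_y:\nabla v+\tfrac12G'\beta_x,&
|W_2|&\lesssim h'\bigl(|\nabla v|+|\beta_x|\bigr).
\end{align*}
Multiply \eqref{eq:eta-eq} by \(-\hat\omega\eta\), where
\(\hat\omega=\omega/h'^2\). The logarithmic derivative
\(\hat\mu=\mu-2h''/h'\) of this weight lies in \([0,\mu]\). The left
side gives
\[
\int\hat\omega\Bigl((1+E)(\eta_x^2+\hat\mu\eta\eta_x)+E'\eta\eta_x
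+(1+G)\eta_y^2+(\Lambda^2-\sigma^2)\eta^2\Bigr).
\]
Here \(1\leq1+E\leq2\) and
\(|E'|=2|\overline{U_x\cdot U_{xx}}|\leq2\sigma\). Also
\(|\zeta_x-\eta_x/h'|\leq\sigma|\zeta|\). For small \(\varepsilon\),
the quadratic form from Step 2 shows that this integral is
\(\gtrsim\sB^2\).

On the right side, integration by parts and \eqref{eq:sizes} give
\begin{align*}
\left|\int\hat\omega\eta(\partial_xW_1+h'W_1)\right|
&\lesssim\int\omega\left(\frac{|\zeta_x|}{h'}+|\zeta|\right)|W_1|
\lesssim\varepsilon\sB(\sA+\sB+\sD),\\
\left|\int\hat\omega\eta\,\partial_yW_2\right|
&\lesssim\int\omega|\zeta_y|\bigl(|\nabla v|+|\beta_x|\bigr)
\lesssim\varepsilon\sB(\sA+\sB+\sD),\\
\left|\int\hat\omega\eta\,\overline{|\nabla U_y|^2}\,\beta_y\right|
&\lesssim\int\omega\,\sigma|\zeta|\sqrt G|\beta_y|
\lesssim\varepsilon\sB\sD.
\end{align*}
In the first line we used \(\sigma/h'\leq2\varepsilon\). Thus
\begin{equation}\label{eq:B}
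\sB\lesssim\varepsilon(\sA+\sB+\sD)+\sR.
\end{equation}

For small \(\varepsilon\), inequalities \eqref{eq:D}, \eqref{eq:A} and
\eqref{eq:B} imply \(\sA+\sB+\sD\lesssim\sR\). Since \(\mu\geq1\),
\[
\|\beta\|^2\leq\int\omega'\beta^2\leq2\|\beta\|\|\beta_x\|.
\]
As \(|\phi|\lesssim|\psi|+|\zeta|+\sqrt h\,|\beta|\), we get
\(\|\phi\|_{0,-1/2}\lesssim\sR\). Summing \eqref{eq:elliptic} over
\(j\), we find an absolute constant \(C'\) with
\[
\|\phi\|_{3,-C'}\leq\|\cP\phi\|_{1,C}+\|\phi\|_{3,C-L/2}.
\]
The last term is absorbed once \(L/2\geq C+C'+1\).
\end{proof}

Near \(x=0\) we use convexity instead. The two estimates can be joined
because \eqref{eq:weight} allows the weight to grow faster than
\(e^h\). Let \(T=B\log h_0\), where \(B\geq2\) is an absolute constant
chosen below, and let \(x_T>0\) be the point where \(\tau=T\). From now
on,
\[
\omega=\begin{cases}
e^{3\tau/2},&\tau\leq T,\\
e^{3T/2}\,|h'/h'(x_T)|^\kappa,&\tau\geq T.
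\end{cases}
\]
By Lemma~\ref{lem:h}, for large \(k_1\) this weight satisfies
\eqref{eq:weight} and
\begin{equation}\label{eq:omega}
(h/h_0^4)^\kappa\leq\omega\leq h^{C+3\kappa}.
\end{equation}

\begin{proposition}\label{prop:inverse}
There is an absolute constant \(C_1\) with the following property.
Let \(\mathcal X\) and \(\mathcal Y\) be the Sobolev spaces on \(\cC\)
with norms \(\|\cdot\|_{3,-C_1}\) and \(\|\cdot\|_{1,C_1}\). There is
a linear map \(\mathcal G:\mathcal Y\to\mathcal X\) of norm at most
one such that \(\cP\mathcal G\) is the identity.
\end{proposition}

\begin{proof}
Let \(\phi\in C_c^\infty(\cC;\R^N)\). Expanding
\(\int e^h|\phi_x+\frac12h'\phi|^2\geq0\) and using
\eqref{eq:convex}, we get
\begin{equation}\label{eq:hardy}
\begin{split}
\int e^h|\phi|^2
&\leq\int e^h\left(\tfrac12h''+\tfrac14h'^2\right)|\phi|^2\\
&\leq\int e^h\bigl(|\nabla\phi|^2+\eta^2\bigr)
=-\int e^h\phi\cdot\cP\phi.
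\end{split}
\end{equation}
Thus \(\int e^\tau|\phi|^2\leq\int e^\tau|\cP\phi|^2\). Apply this to
\(\chi(\tau)\phi\), where \(\chi=1\) for \(\tau\leq T-1\) and
\(\chi=0\) for \(\tau\geq T\). Where \(\chi'\neq0\), we have
\(e^\tau\leq2h_0^{-B/2}\omega\) and \(h\leq2h_0\). Hence
\[
\|\phi\|_{L^2(\tau\leq T-1)}
\leq\|\cP\phi\|+h_0^{C-B/4}\|\phi\|_{3,-C_0}.
\]
Next, apply Lemma~\ref{lem:outer} to \(\phi\) times a cutoff which
vanishes for \(\tau\leq\log h_0+1\) and equals one for
\(\tau\geq\log h_0+2\). This gives
\[
\|\phi\|_{3,-C_0}\leq\|\cP\phi\|_{1,C_0}
+h_0^C\|\phi\|_{H^3(\tau\leq\log h_0+2)}.
\]
The exponents \(C\) in these two inequalities do not depend on \(B\).
Combine them with \eqref{eq:elliptic} and take \(B\) large. For an
absolute \(C_1\geq C_0\), we obtain
\begin{equation}\label{eq:apriori}
\|\phi\|_{\mathcal X}\leq\|\cP\phi\|_{\mathcal Y}.
\end{equation}

Given \(\Phi\in C_c^\infty(\cC;\R^N)\), inequality \eqref{eq:hardy}
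and the Lax--Milgram lemma provide a smooth solution of
\(\cP\phi=\Phi\) with \(\int e^h|\phi|^2<\infty\), depending linearly
on \(\Phi\). By \eqref{eq:elliptic} and \eqref{eq:omega}, all the norms
\(\|\phi\|_{3,a}\) are finite. Cutting off at infinity shows that
\eqref{eq:apriori} holds for this \(\phi\). The map
\(\Phi\mapsto\phi\) extends to \(\mathcal Y\) by density.
\end{proof}

\section{Liouville theorems}\label{sec:liouville}

We first correct \(U\) to an exact solution.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let \(r=\frac12|\nabla U|^2-h\). By \eqref{eq:gram}, \(r\) and its
first two derivatives are \(O(h^{-L})\). For \(u=U+\phi\) we have
\[
\tfrac12|\nabla u|^2=h+r+\eta+\tfrac12|\nabla\phi|^2.
\]
Equation \eqref{eq:eh} reads
\(\Delta u+\nabla(\frac12|\nabla u|^2)\cdot\nabla u=0\). Since
\(\cL U=0\), it is equivalent to
\[
\cP\phi=\mathcal N(\phi):=
-\nabla\left(r+\tfrac12|\nabla\phi|^2\right)\cdot\nabla(U+\phi)
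-\nabla\eta\cdot\nabla\phi.
\]
We solve \(\phi=\mathcal G\mathcal N(\phi)\) in the ball
\(\|\phi\|_{\mathcal X}\leq h_0^{-2\kappa}\). By \eqref{eq:omega},
every \(\phi\) in this ball satisfies
\begin{equation}\label{eq:small}
\|\phi\|_{H^3(\cC_j)}\leq h_j^{C-\kappa/2}.
\end{equation}
The components of \(\cC_j\) have width at least \(h_j^{-C}\). In two
dimensions, \(H^2\) is an algebra which acts on \(H^1\) by
multiplication, and on \(\cC_j\) the constants are at most \(h_j^C\).
Each term of \(\mathcal N\) contains at most one second derivative of
\(\phi\). Each term is at least quadratic in \(\phi\) or contains
\(\nabla r\). Hence, for \(\phi,\tilde\phi\) in the ball and large
\(\kappa\),
\[
\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_{H^1(\cC_j)}
\leq h_j^{C-\kappa/2}\|\phi-\tilde\phi\|_{H^3(\cC_j)}.
\]
Summing over \(j\), and using \(L=6\kappa\), \eqref{eq:omega} and
\(|x|\leq h\), we find
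\[
\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_{\mathcal Y}
\leq h_0^{C-\kappa/2}\|\phi-\tilde\phi\|_{\mathcal X},\qquad
\|\mathcal N(0)\|_{\mathcal Y}\leq h_0^{C-4\kappa}.
\]
Now fix \(\kappa\) as a large absolute constant. This fixes \(L\),
then \(m\), and then \(N=2d\). Finally, fix \(k_1\) large. The map
\(\mathcal G\mathcal N\) is then a contraction of the ball into itself,
and it has a fixed point \(\phi\).

The map \(u=U+\phi\) lies in
\(H^3_{\mathrm{loc}}\subset C^{1,1/2}_{\mathrm{loc}}\) and solves
\eqref{eq:eh}. It is smooth by Schauder theory for elliptic systems.
By \eqref{eq:small}, \(|\phi|+|\nabla\phi|\leq1\). By \eqref{eq:gram},
\(|U|^2\leq8\) and \(|\nabla U|^2\geq2h-1\). Thus \(|u|\leq4\), while
\(|du|\to\infty\) as \(|x|\to\infty\). Lifting \(u\) from \(\cC\) to
\(\R^2\) finishes the proof.
\end{proof}

It remains to show that \eqref{eq:log} is the exact criterion.

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
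If (a) holds, apply Theorem~\ref{thm:gradient} with \(K=0\) and let
\(R\to\infty\). This gives (b), and (c) is a special case of (b).

Suppose that (a) fails. Then the integral \eqref{eq:qint} diverges.
Since \(q\) is nondecreasing, the numbers
\[
a_j=2^{-j}\sqrt{1+q(4^{j-3})},\qquad j\geq1,
\]
are not square summable. So there is a positive sequence
\((b_j)\in\ell^2\) with \(\sum a_jb_j=\infty\). Set
\[
c_j=\sum_{l\geq j}(3/4)^{l-j}b_l,\qquad\xi_j=2^j/c_j.
\]
Then \((c_j)\in\ell^2\), \(\sum a_jc_j=\infty\) and
\(\xi_{j+1}\geq\frac32\xi_j\). Apply Lemma~\ref{lem:ode} to these data
with \(h_0=1\), and write \(f_j=f_{\xi_j}\). Consider the intervals
\[
I_j=\{x\in(0,X):1/4\leq f_j(x)\leq1/3\}.
\]
On \(I_j\), inequality \eqref{eq:compare} gives
\(f_l\leq3^{-(3/2)^{l-j}}<1/4\) for \(l>j\). Hence the intervals are
disjoint, and \(4^{j-2}\leq G\leq C4^j\) on \(I_j\). By
\eqref{eq:integral} and \eqref{eq:H},
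\[
c_j^2f_j'^2\leq E\leq\frac{F(h)}{F'(h)}\leq\frac{2h}{1+q(h/2)}
\leq\frac C{a_j^2}\qquad\text{on }I_j.
\]
For large \(j\) we have \(f_j(0)<1/4\), so \(I_j\) has length at least
\(a_jc_j/C\). It follows that \(X=\infty\). The map \eqref{eq:ansatz}
is then an entire nonconstant \(F\)-harmonic map into \(\ell^2\) with
\(|u|^2\leq\sum c_j^2\). Therefore (c) fails.
\end{proof}

\begin{remark}
The map just constructed has unbounded gradient, and it is a local
smooth limit of uniformly bounded solutions with finite-dimensional
targets. Thus \eqref{eq:log} is also necessary for an estimate of the
form \eqref{eq:gradient} for maps between Euclidean spaces, with
\(\Psi\) independent of the dimension of the target.
\end{remark}

\end{document}
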